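\documentclass[journal,compsoc,10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\dR}{d_{\mathrm{R}}}
\newcommand{\dspr}{d_{\mathrm{SPR}}}
\newcommand{\dtbr}{d_{\mathrm{TBR}}}
\newcommand{\cut}[2]{#1\rhd#2}

\declaretheorem[numberwithin=section, name=Theorem]{theorem}
\declaretheorem[sibling=theorem, name=Lemma]{lemma}
\declaretheorem[sibling=theorem, name=Corollary]{corollary}

\begin{document}

\title{Characterizing the Replug Distance by Rewiring Subdivided Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEtitleabstractindextext{%
\begin{abstract}
The replug distance is a lower bound used in exact computation of the subtree prune-and-regraft (SPR) distance between unrooted evolutionary trees.
Whidden and Matsen showed that it equals the minimum weight of an endpoint agreement forest.
Existing arguments maintain an agreement structure along a sequence of moves and must repair it as nodes appear and disappear.

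In this paper, we give a simpler, self-contained proof.
If nodes are never suppressed and all subdivisions are made in advance, then $k$ replug moves just reattach at most $k$ edge ends of one fixed graph.
The forest can then be read from the first and last trees alone.
Conversely, a forest of weight $k$ supplies $k$ loose ends, each of which costs at most one move.
The proof needs no properties of optimal paths and no agreement structure for the intermediate graphs.
\end{abstract}

\begin{IEEEkeywords}
phylogenetics, subtree prune-and-regraft distance, replug distance, agreement forest.
\end{IEEEkeywords}}

\maketitle

\IEEEraisesectionheading{\section{Introduction}\label{sec:intro}}

\IEEEPARstart{E}{volutionary} trees inferred from different genes, or by different methods, often disagree.
One way to measure the disagreement is to count the subtrees that must be moved to turn one tree into the other.
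This count, the subtree prune-and-regraft (SPR) distance, is used for example to detect lateral genetic transfer~\cite{beiko06}.

Such distances are much easier to study when a sequence of moves can be replaced by a single forest on which the two trees agree~\cite{hein96}.
Agreement forests characterize the SPR distance of rooted trees~\cite{bordewich05} and the tree bisection and reconnection (TBR) distance of unrooted trees~\cite{allen01}.
The SPR distance of unrooted trees is NP-hard to compute~\cite{hickey08}, and Whidden and Matsen~\cite{wm} gave evidence that it has no such description.
They therefore introduced the \emph{replug distance}, in which the intermediate graphs need not be trees.
Their main structural result~\cite[Theorem~5.4]{wm}, on which their replug and SPR algorithms are built, is that this distance equals the minimum weight of an \emph{endpoint agreement forest} (EAF).
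This is the theorem that we reprove.

The difficulty is that every move merges two edges and splits another, so that an edge moved late in a sequence need not be an edge of the starting tree.
The proof in~\cite{wm} first uses socket agreement forests~\cite{wmchain} to show that an optimal sequence never moves the same endpoint twice.
It then updates an EAF after each move, according to whether the moved edge has already been cut, and a second induction gives the converse.
Both inductions are phrased for pairs of trees, although they can pass through graphs that are not trees.
Klawitter~\cite[Proposition~4.1]{klawitter20} proved a version for phylogenetic networks.
There, EAFs are replaced by graphs with embeddings that cover every edge, and the embeddings are repaired by local changes as edges move.

We avoid this repair work by building a forest only once, after the last move.
Specifically:
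\begin{enumerate}
\item we show that any replug path is a \emph{rewiring} of one subdivided tree, from which an EAF can be read directly;
\item we remove the artifacts of subdivision with a single exchange argument that does not refer to the moves; and
\item we give a complete construction of a replug path from an EAF, in which no taxon is ever detached.
\end{enumerate}
The simplification lies in the first two steps.
The idea of keeping the set of nodes fixed comes from the sockets of~\cite{wmchain}, although we need neither their multifurcations nor any result about them.
The third step follows Klawitter's approach~\cite{klawitter20} of spending one move on each loose end; we supply the passage from EAFs to that setting and the order of the moves.
The proof of the theorem uses no outside results.

The appendix contains all proofs.

\section{Preliminaries}
\label{sec:prelim}

Fix a set $X$ of at least three \emph{taxa}.
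Graphs may have loops and parallel edges.
Each edge has two \emph{ends}, and each end is attached to a node.
An \emph{$X$-graph} is a graph whose nodes have degree one or three and whose leaves are labeled bijectively by $X$.
It is an \emph{$X$-tree} if it is a tree.
We compare graphs up to label-preserving isomorphism.

A \emph{subdivision} of a graph is obtained by inserting any number of unlabeled degree-two nodes into its edges, possibly none.
To \emph{suppress} an unlabeled node of degree at most two, we delete it and its edges; if it had two distinct edges, we join their far endpoints by a new edge.
Throughout, $T_1$ and $T_2$ are $X$-trees, and $S_i$ denotes a subdivision of $T_i$.

A \emph{replug move} on an $X$-graph takes an end of an edge $e$ that is attached to a degree-three node $v$, reattaches it to a new node $v'$ subdividing an edge other than $e$, and suppresses $v$.
An \emph{SPR move} is a replug move from a tree to a tree.
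The least numbers of such moves that turn $T_1$ into $T_2$ are written $\dR(T_1,T_2)$ and $\dspr(T_1,T_2)$.

\section{Endpoint agreement forests and rewirings}
\label{sec:eaf}

We first recall the forests of~\cite{wm}.
Let $S$ be a subdivision of an $X$-tree.
An \emph{endpoint edge}, or \emph{cut} for short, is a pair $\cut{uv}{p}$ consisting of an edge $uv$ of $S$ and a set $p\subsetneq\{u,v\}$.
The set $p$ lists the endpoints that stay in place.
The cut is \emph{one-sided} if $|p|=1$ and \emph{two-sided} if $p=\emptyset$.

Let $E$ be a set of cuts on distinct edges.
We form $S-E$ by deleting the edge of each cut and attaching a new leaf labeled $\phi$ to the node in $p$, if there is one.
Repeatedly suppressing unlabeled nodes of degree at most two, in each component separately, gives the forest $F=S\div E$.
A component may have only $\phi$ labels.
One with no labels at all becomes \emph{empty} but is still counted, so $F$ has $|F|=|E|+1$ components.
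If $q(F)$ is the number of $\phi$ nodes, the \emph{weight} of $F$ is
\begin{equation}
\label{eq:weight}
\omega(F)=2(|F|-1)-q(F)=\sum_{\cut{e}{p}\,\in E}(2-|p|).
\end{equation}
Thus a one-sided cut costs one and a two-sided cut costs two.

An \emph{EAF} of $S_1$ and $S_2$ is a forest $F=S_1\div E_1=S_2\div E_2$.
One always exists: make two-sided cuts at all but one of the taxa.
We write $\omega(T_1,T_2)$ for the minimum weight of an EAF of the unsubdivided trees $T_1$ and $T_2$.
By Lemma~\ref{lem:trivial} below, this minimum is the same if empty components are forbidden.
They cannot be allowed and left uncounted, as an example in the appendix shows.

We link moves to forests through one further notion.
A graph $S'$ is a \emph{$k$-rewiring} of $S$ if it has the same nodes and edges as $S$, except that at most $k$ edge ends are attached to different nodes.

\begin{restatable}{theorem}{thmmain}
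\label{thm:main}
For $X$-trees $T_1$ and $T_2$ and an integer $k\ge0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\dR(T_1,T_2)\le k$;
\item[(b)] some subdivision of $T_2$ is a $k$-rewiring of some subdivision of $T_1$;
\item[(c)] $\omega(T_1,T_2)\le k$.
\end{enumerate}
In particular, $\dR(T_1,T_2)=\omega(T_1,T_2)$.
\end{restatable}

The bounds that guide the SPR search of~\cite{wm} follow at once.
Here $\dtbr$ denotes the TBR distance.

\begin{restatable}{corollary}{corbounds}
\label{cor:bounds}
For $X$-trees $T_1$ and $T_2$,
\[\dtbr(T_1,T_2)\le\dR(T_1,T_2)\le\dspr(T_1,T_2).\]
\end{restatable}

\section{From a replug path to a forest}
\label{sec:lower}

A replug move creates one node and destroys another.
We instead keep the old node, and insert the new node into the starting tree as well as the current graph.
All that remains of the move is the reattachment of one end.

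\begin{restatable}{lemma}{lemrewire}
\label{lem:rewire}
If $k$ replug moves turn $T_1$ into an $X$-graph $G$, then some subdivision of $G$ is a $k$-rewiring of some subdivision of $T_1$.
\end{restatable}

When $G=T_2$, cutting the rewired edges leaves the very same graph in both subdivisions, and hence gives an EAF of weight at most $k$.
The only obstacle to undoing the subdivision is that one edge of $T_i$ may have been cut several times.
The piece between two consecutive cuts then has no taxon and at most two $\phi$ nodes.
We call any component with these two properties \emph{trivial}.
Removing such a component saves two units of weight and costs at most two $\phi$ nodes.

\begin{restatable}{lemma}{lemtrivial}
\label{lem:trivial}
If subdivisions $S_1$ and $S_2$ have an EAF of weight $k$, then $T_1$ and $T_2$ have an EAF of weight at most $k$ with no trivial component.
\end{restatable}

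\section{From a forest to a replug path}
\label{sec:upper}

For a one-sided cut $\cut{uv}{\{u\}}$, we call $v$ the \emph{socket} of the cut and of its $\phi$ node.
\emph{Plugging} the $\phi$ node into its socket, that is, identifying the two nodes, undoes the cut.

An EAF $F=S_1\div E_1=S_2\div E_2$ is \emph{tight} if all cuts are one-sided and every unlabeled node of $S_1-E_1$ and $S_2-E_2$ has degree at least two.
Both graphs are then subdivisions of $F$, so the two trees are two ways of plugging in the $\phi$ nodes of one forest.
Tight EAFs correspond to the agreement embeddings of~\cite{klawitter20}, and the $\phi$--$\phi$ components that we add to obtain them are the disagreement edges of that paper.

\begin{restatable}{lemma}{lemtight}
\label{lem:tight}
Some subdivisions $S_1$ and $S_2$ have a tight EAF of weight $\omega(T_1,T_2)$.
\end{restatable}

It remains to move each $\phi$ node from its first socket to its second.
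The order matters only because a taxon that is isolated in $F$ must not be left without an edge.

\begin{restatable}{lemma}{lempath}
\label{lem:path}
If subdivisions $S_1$ and $S_2$ have a tight EAF of weight $k$, then $\dR(T_1,T_2)\le k$.
\end{restatable}

\section{Conclusions}

The replug distance and the minimum EAF weight both count the edge ends in which two suitably subdivided trees differ.
This description proves the theorem of Whidden and Matsen without tracking a forest through the intermediate graphs.
We have not revisited the algorithms of~\cite{wm}.
It would be interesting to know whether rewirings also lead to simpler algorithms, or to a proof of the conjecture made there that the replug distance is NP-hard to compute.

\begin{thebibliography}{9}

\bibitem{beiko06}
R.~G. Beiko and N.~Hamilton, ``Phylogenetic identification of lateral genetic transfer events,'' \emph{BMC Evolutionary Biology}, vol.~6, art.~15, 2006.

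\bibitem{hein96}
J.~Hein, T.~Jiang, L.~Wang, and K.~Zhang, ``On the complexity of comparing evolutionary trees,'' \emph{Discrete Applied Mathematics}, vol.~71, pp. 153--169, 1996.

\bibitem{bordewich05}
M.~Bordewich and C.~Semple, ``On the computational complexity of the rooted subtree prune and regraft distance,'' \emph{Annals of Combinatorics}, vol.~8, no.~4, pp. 409--423, 2005.

\bibitem{allen01}
B.~L. Allen and M.~Steel, ``Subtree transfer operations and their induced metrics on evolutionary trees,'' \emph{Annals of Combinatorics}, vol.~5, no.~1, pp. 1--15, 2001.

\bibitem{hickey08}
G.~Hickey, F.~Dehne, A.~Rau-Chaplin, and C.~Blouin, ``SPR distance computation for unrooted trees,'' \emph{Evolutionary Bioinformatics}, vol.~4, pp. 17--27, 2008.

\bibitem{wm}
C.~Whidden and F.~A. Matsen~IV, ``Calculating the unrooted subtree prune-and-regraft distance,'' \emph{IEEE/ACM Transactions on Computational Biology and Bioinformatics}, vol.~16, no.~3, pp. 898--911, 2019. arXiv:1511.07529.

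\bibitem{wmchain}
C.~Whidden and F.~A. Matsen~IV, ``Chain reduction preserves the unrooted subtree prune-and-regraft distance,'' arXiv:1611.02351, 2016.

\bibitem{klawitter20}
J.~Klawitter, ``The agreement distance of unrooted phylogenetic networks,'' \emph{Discrete Mathematics and Theoretical Computer Science}, vol.~22, no.~1, art.~22, 2020. arXiv:1908.08183.

\bibitem{bryant04}
D.~Bryant, ``The splits in the neighborhood of a tree,'' \emph{Annals of Combinatorics}, vol.~8, no.~1, pp. 1--11, 2004.

\end{thebibliography}

\appendices

\section{Proofs and a Supplemental Example}

\subsection{Proofs}

\lemrewire*
\begin{proof}
We may assume that no move leaves its node $v$ carrying only a loop, since moving an end of that loop instead gives the same $X$-graph.

The claim is clear for $k=0$.
Suppose that a subdivision $S'$ of $G$ is a $k$-rewiring of a subdivision $S$ of $T_1$, and that the next move takes an end at $v$ to an edge $f$ of $G$.
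Choose any edge on the path of $S'$ that represents $f$.
It is also an edge of $S$, and we subdivide it in both graphs with the same new node $v'$.
Its two old ends stay where they were in each graph, and the two new ends are attached to $v'$ in both.
The graphs therefore still differ in at most $k$ ends.
Now reattach the chosen end from $v$ to $v'$ in $S'$, and do not suppress $v$.
The result is a subdivision of the next $X$-graph and a $(k+1)$-rewiring of the subdivided $S$.
\end{proof}

\lemtrivial*
\begin{proof}
Let $F=S_1\div E_1=S_2\div E_2$, and fix the isomorphism between these two forests.
Each $\phi$ node of $F$ comes from one cut in each tree.
We can \emph{erase} it by making both of these cuts two-sided.
This deletes the same leaf from both forests, so it gives an EAF whose weight is larger by one.

Let $C$ be a trivial component.
With at most two erasures we can arrange that $C$ has no labels and is incident with a two-sided cut in each tree.
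Indeed, if $C$ has $\phi$ nodes, erase them.
If it has none, choose a cut incident with $C$ in each tree and erase the $\phi$ node of that cut, if there is one.

Now remove such a two-sided cut from each of $E_1$ and $E_2$.
In each tree, $C$ becomes an unlabeled subtree hanging from another component, and suppression deletes it.
Both forests lose $C$ and are otherwise unchanged, and the weight drops by two.
Altogether we have an EAF with fewer components and no larger weight.
Repeat until no trivial component remains.

A path of $S_i$ that represents an edge of $T_i$ now contains at most one cut, as the component between two consecutive cuts would be trivial.
Transfer each cut to the corresponding edge of $T_i$, keeping its $\phi$ node, if any, on the same side.
After suppression this gives the same forest.
\end{proof}

\lemtight*
\begin{proof}
By Lemma~\ref{lem:trivial}, $T_1$ and $T_2$ have an EAF $F$ of minimum weight with no trivial component.
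Each tree has $|F|-1-q(F)$ two-sided cuts.
Subdivide the edge $uv$ of each such cut with a node $m$, and use the cuts $\cut{um}{\{m\}}$ and $\cut{mv}{\{m\}}$ instead.
This adds equally many $\phi$--$\phi$ components to the two forests and preserves the weight.
All cuts are now one-sided, and every component has a taxon or at least two $\phi$ nodes.

The \emph{core} of a component of $S_i-E_i$ is the smallest subtree containing its labeled nodes.
Suppose that the socket $v$ of a cut $\cut{uv}{\{u\}}$ lies outside the core of its component, and let $z$ be the next node on the path from $v$ to that core.
Then $z$ is not a $\phi$ node, as it would otherwise be the only labeled node of the component.
Slide the cut forward by replacing it with $\cut{vz}{\{v\}}$.
The only effect on the cores is that the edge from $u$ to its $\phi$ node is subdivided by $v$.
Hence $S_i\div E_i$ is unchanged, and one more node of $S_i$ lies in a core.

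After finitely many slides every socket lies in a core.
An unlabeled node of degree less than two in $S_i-E_i$ would lie outside the cores.
It would also be a socket, because only sockets have smaller degree in $S_i-E_i$ than in $S_i$.
There is thus no such node, and the EAF is tight.
\end{proof}

\lempath*
\begin{proof}
The tight EAF $F$ has $k$ $\phi$ nodes, by~\eqref{eq:weight}.
Let $\sigma_i(s)$ be the socket in $S_i$ of the $\phi$ node $s$.
By tightness, a socket is either a degree-two node of $S_i-E_i$ or an isolated taxon of $F$, and in both cases it belongs to exactly one cut.
So $\sigma_i$ is injective.
Every isolated taxon is a socket in both trees.

Superimpose $S_1-E_1$ and $S_2-E_2$ to form one subdivision $H$ of $F$, keeping their degree-two nodes distinct and in their original orders along each edge.
Call the sockets among these nodes \emph{private}.
Give each isolated taxon a new unlabeled neighbor, which replaces it as a socket, and call these sockets \emph{shared}.
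Plugging every $s$ into $\sigma_i(s)$ turns $H$ into a subdivision of $T_i$.
We may assume that
\begin{equation}
\label{eq:flip}
\sigma_2(s)\ne\sigma_1(t)
\end{equation}
whenever $s$ and $t$ are the two leaves of a $\phi$--$\phi$ component.
Otherwise, superimpose the two copies of that component in the opposite direction.
Then $\sigma_2(t)=\sigma_1(t)$, and injectivity gives~\eqref{eq:flip} for both orders of $s$ and $t$.

Start with every $s$ plugged into $\sigma_1(s)$.
We must \emph{switch} each $s$ to $\sigma_2(s)$.
The $k$ arrows $\sigma_1(s)\to\sigma_2(s)$ form disjoint directed cycles and paths.
The first and last sockets of each path are private, and all other sockets are shared.
We spend at most one move per arrow.

We treat the cycles first, while the graph is a tree.
Switching a cycle of $r$ arrows permutes $r$ taxa cyclically, say with $x_j$ taking the place of $x_{j+1}$.
Nothing is needed if $r=1$.
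Otherwise, regraft $x_1$ immediately next to $x_2$, then $x_2$ immediately next to $x_3$, and so on, and finally regraft $x_r$ at the point that $x_1$ left.
This takes $r$ SPR moves.

Next, take the paths one at a time and switch their arrows in order.
The first switch leaves an occupied private socket, and each later one leaves a shared socket that has just received a second plug.
Every switch therefore moves one end from a node of degree three to a node of degree two.
No component is ever a cycle of degree-two nodes, since any cycle uses an occupied socket, and such a socket has degree three or is adjacent to a taxon.
Each graph is thus a subdivision of an $X$-graph.

To see that switching $s$ is a replug move on this $X$-graph, it remains to check that $\sigma_2(s)$ does not lie on the edge being moved.
That edge stays within the component of $H$ containing $s$, unless this is a $\phi$--$\phi$ component with other leaf $t$.
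In that case it may continue through the current socket of $t$ to a taxon.
But $\sigma_2(s)$ is not in the component of $s$, because $T_2$ has no cycle.
It is also neither $\sigma_1(t)$ nor $\sigma_2(t)$, by~\eqref{eq:flip} and injectivity.
\end{proof}

\thmmain*
\begin{proof}
Lemma~\ref{lem:rewire} shows that (a) implies (b).

Suppose that $S_2$ is a $k$-rewiring of $S_1$.
In both trees, cut every edge that has a reattached end.
If only one of its ends was reattached, let $p$ consist of the node at the other end; otherwise let $p=\emptyset$.
The graphs $S_1-E_1$ and $S_2-E_2$ are identical, and by~\eqref{eq:weight} the weight of the resulting EAF is the number of reattached ends.
Lemma~\ref{lem:trivial} now shows that (b) implies (c).

Lemmas~\ref{lem:tight} and~\ref{lem:path} show that (c) implies (a).
\end{proof}

\corbounds*
\begin{proof}
The second inequality holds by definition.
For the first, we use the theorem of Allen and Steel~\cite{allen01}: $\dtbr(T_1,T_2)+1$ is the least number of nonempty components in a forest obtainable from both trees by deleting edges and suppressing nodes.
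By~\eqref{eq:weight} and Theorem~\ref{thm:main}, an EAF of minimum weight has at most $\dR(T_1,T_2)+1$ components.
Erasing all its $\phi$ nodes gives a forest of the required kind.
\end{proof}

\subsection{Why empty components are counted}

This example is not used in the proofs.
It shows that the definition of weight in~\cite{wm} must be read as either counting or forbidding empty components.
Theorem~\ref{thm:main} covers both readings.

Let $T_1$ join the three subtrees $(a_i,(b_i,c_i))$, $i\in\mathbb{Z}_3$, at a central node, and let $T_2$ join the subtrees $(a_i,(b_{i+1},c_{i+2}))$ in the same way.
In both trees, cut all three edges at each node adjacent to a taxon $b_j$, placing the $\phi$ nodes on the far sides.
This gives an EAF with nine $\phi$ nodes, seven nonempty components and three empty ones.
Ignoring the empty components would give it weight $2\cdot6-9=3$.

However, the character that assigns each taxon its subscript has parsimony score $2$ on $T_1$ and at least $6$ on $T_2$.
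A TBR move changes a parsimony score by at most one~\cite{bryant04}, so Corollary~\ref{cor:bounds} gives $\dR(T_1,T_2)\ge4$.

\end{document}
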